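# Exponential Suppression of Defects in Regular Rotor Networks: Exact Rates and the Critical Connectance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-vector Langevin (SVL) model serves as a classical reference for quantum annealers. Simulations on circulant graphs have shown that its Kibble-Zurek scaling gives way to an exponential decay of the defect density at high connectance, but the decay rate has only been fitted. We prove the exponential law for the full nonlinear dynamics at low temperature, on every connected regular graph and for any mass and damping. For weak noise, we obtain the exact rate, prefactor and defect statistics. For slower annealing, the decay is controlled by saddle points of the energy. A sharp estimate of their instability gives an explicit lower bound on the rate, which is attained by hypercubes and by pairs of linked cliques. Connectance $1/2$ is the threshold above which every regular graph suppresses defects at a fixed fraction of the maximal weak-noise rate.

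## I. Introduction

Quantum annealing prepares the ground state of a problem Hamiltonian by slowly removing a transverse field [1]. Crossing a phase transition in a finite time leaves defects behind, and the Kibble-Zurek (KZ) mechanism predicts that their density decreases as a power of that time [2]. Defect statistics are therefore used to test annealing devices against classical models [3], including the SVL model of damped planar rotors [4].

Grabarits, Sammartino and del Campo [5] simulated the SVL model on circulant graphs with interaction range $r$. They found that the KZ power law disappears near connectance $c\approx0.15$ and that the decay is exponential for $c\gtrsim0.5$. Their fitted rates are $0.25\,r^{1/2}$ in the overdamped case and $0.7\,r^{1/3}$ in the underdamped case. They located the onset of adiabaticity by scaling arguments, without deriving the exponential law.

Several related problems have been treated analytically. Defects have been counted as zeros of a linearized Gaussian field [6], and a Gaussian ansatz predicts their exponential suppression in small superconducting rings [7]. Finite-size corrections to KZ scaling have recently been modeled by truncating the correlation length [8]. Rigorous results describe a single variable swept through a pitchfork bifurcation [9], interface formation at fixed parameters [10], and noisy escape from saddles [11]. The last of these supplies an idea used below, namely that lingering near a saddle is exponentially unlikely.

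Energy landscapes have also been analyzed for rings of bistable units [12] and for Ising machines, where the leading eigenvector guides the first bifurcation [13]. For Kuramoto networks, high connectance or good expansion excludes spurious minima [14]. To our knowledge, none of these works determines the defect probability of a nonlinear annealed network.

In this work, we prove the exponential law for all connected regular graphs. We compute it exactly for weak noise, including for the circulant graphs of Ref. [5], and derive a sharp bound for slow annealing. Section II introduces the model and analyzes its landscape. Section III presents the decay rates, and Sec. IV their dependence on the connectance. Fluctuations are discussed in Sec. V and conclusions are drawn in Sec. VI. The dynamical proofs are given in the appendices.

## II. Time evolution and energy landscape

This section fixes the model and collects the properties of its normal modes and stationary configurations.

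### A. The spin-vector Langevin model

Consider a connected $d$-regular graph with $N\ge3$ vertices, adjacency matrix $A$ and connectance $c=d/(N-1)$. Let $\tau$ be the annealing time and $u=t/\tau\in[0,1]$. The Hamiltonian and the equations of motion are

$$H(\theta,u)=-\frac u2\sum_{i,j}A_{ij}\sin\theta_i\sin\theta_j+d(1-u)\sum_i(1-\cos\theta_i),\tag{1}$$

$$m\ddot\theta+\gamma\dot\theta+\nabla H(\theta,u)=\sqrt{2\gamma T}\,\dot W,\qquad\theta(0)=\dot\theta(0)=0.\tag{2}$$

Here $m,\gamma>0$, and $W$ is a standard $N$-dimensional Wiener process. For circulant graphs, $d=2r$ and this is the protocol of Ref. [5].

A run is *defective* unless all $\sin\theta_i(\tau)$ have the same strict sign. We denote the probability of this event by $p_{\rm def}$ and its decay rate by

$$\Gamma=-\lim_{\tau\to\infty}\tau^{-1}\ln p_{\rm def}.\tag{3}$$

Lower and upper bounds on $\Gamma$ refer to the lower and upper limits of $-\tau^{-1}\ln p_{\rm def}$.

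At fixed temperature, thermal defects eventually halt the decay. Throughout, we therefore fix the graph, $m$ and $\gamma$, and take

$$\tau\to\infty,\qquad T\tau\to0.$$

Constants $C$ are independent of $\tau$ and $T$. All $o(\cdot)$ estimates are uniform over the noise realizations under consideration.

### B. Normal modes and growth exponents

Let $B=A/d$ have eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$ and orthonormal eigenvectors $e_k$, with $e_1=\mathbf1/\sqrt N$. After linearization at $\theta=0$, mode $k$ obeys $m\ddot y_k+\gamma\dot y_k=a_ky_k+\sqrt{2\gamma T}\dot W_k$. Its growth rate is $\Lambda(a_k)$, where

$$a_k(u)=d[(1+\lambda_k)u-1],\qquad\Lambda(a)=\frac{\sqrt{\gamma^2+4m\max(a,0)}-\gamma}{2m}.\tag{4}$$

Define $G_k(u)=\int_0^u\Lambda(a_k(u'))\,du'$ and $G_k=G_k(1)$. These vanish for $\lambda_k\le0$. For $\lambda_k>0$, the substitution $a=m\Lambda^2+\gamma\Lambda$ gives

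$$G_k(u)=\frac{\frac12\gamma\Lambda^2+\frac23m\Lambda^3}{d(1+\lambda_k)},\qquad\Lambda=\Lambda(a_k(u)).\tag{5}$$

As shown in App. A, the final standard deviation of each linear mode is $\sigma_k=\sqrt T e^{\tau G_k+o(\tau)}$. For $\lambda_k>0$, more precisely,

$$\sigma_k^2\simeq2T\left[\frac{\pi\gamma\tau}{d(1+\lambda_k)(\gamma^2+4md\lambda_k)}\right]^{1/2}e^{2\tau G_k}.\tag{6}$$

### C. Instability of excited configurations

Put $\eta=(1-u)/u$. For $u>1/2$, the ground states are $\pm\theta_*\mathbf1$ with $\cos\theta_*=\eta$. Given $\lambda\in(0,1)$ with $\lambda\ge\lambda_2$, define $\Delta=1-\lambda$ and

$$a_*(u)=d\,u\,\min\{1-\eta,\ \eta^2/\lambda^2-\lambda\}.\tag{7}$$

**Landscape bound.** *Let $\lambda^{3/2}\le\eta<1$. Every critical point of $H$ that has all $\cos\theta_i>0$ and is not a ground state has a Hessian eigenvalue at most $-a_*(u)$. If $\lambda\ge1/2$, the condition on the cosines can be dropped.*

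*Proof.* Stationarity excludes $\cos\theta_i=0$. With $s_i=\sin\theta_i$ and $w_i=\eta/\cos\theta_i$, the stationarity condition and the Hessian read

$$(Bs)_i=w_is_i,\qquad\mathcal H_{ij}=d\,u\,(w_i\delta_{ij}-\cos\theta_i\,B_{ij}\cos\theta_j).\tag{8}$$

A negative cosine gives $\mathcal H_{ii}\le-du\eta$. This suffices when $\lambda\ge1/2$. Indeed, $1-\eta\le\eta$ for $\eta\ge\lambda$, while $\eta^2/\lambda^2-\lambda\le\eta/\lambda-\eta\le\eta$ for $\eta<\lambda$.

The origin has the eigenvalue $-du(1-\eta)$. It remains to treat $s\ne0$ with positive cosines. A site maximizing $|s_i|$ also maximizes $w_i$, so Eq. (8) gives $\eta\le w_i\le1$ at all sites.

Write $\langle\cdot\rangle$ for the average over sites, and let $M=\langle s\rangle$. Equation (8) implies $\langle ws\rangle=M$ and $\langle ws^2\rangle\le\lambda\langle s^2\rangle+\Delta M^2$. Hence $\langle\Phi\rangle\le0$, where

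$$\Phi_i=(w_i-\lambda)(s_i^2-2Ms_i)+\Delta M^2=(w_i-\lambda)(s_i-M)^2+(1-w_i)M^2.\tag{9}$$

If $w_i>\lambda$ and $s_i\neq0$, then $\Phi_i>0$. Otherwise $s_i=M$ and $w_i=1$, so $|M|$ takes its maximal value $\sqrt{1-\eta^2}$ and the configuration is a ground state. For $\eta\ge\lambda$ all $\Phi_i$ are nonnegative and at least one is positive, a contradiction. Thus $\eta<\lambda$.

We now show that $\langle w\rangle\le\lambda$. Consider two sites with $w_j<\lambda<w_i$, and set

$$p=\lambda/w_i\in[\lambda,1),\qquad q=\lambda/w_j>1,\qquad\mu=\eta^2/\lambda^2\ge\lambda.$$

Then $s_i^2=1-\mu p^2$, $s_j^2=1-\mu q^2$, and

$$\frac{\Phi_i}{w_i-\lambda}-\frac{\Phi_j}{w_j-\lambda}=\mu(q^2-p^2)-2M(s_i-s_j)+\frac{\Delta(q-p)}{\lambda(1-p)(q-1)}M^2.\tag{10}$$

Since $(q-p)^2\ge4(1-p)(q-1)$, the product of the constant term and the coefficient of $M^2$ is at least $4\Delta(1+p)$.

On the other hand, $s_j^2\le\Delta$ and $s_i^2\le1-\lambda p^2\le\Delta(1+2p)$. The last inequality is equivalent to $\lambda(1+2p-p^2)\le2p$, which follows from $\lambda\le p$. Therefore $(s_i-s_j)^2\le4\Delta(1+p)$, and the quadratic (10) is nonnegative for every $M$.

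If no $w_i$ exceeds $\lambda$, the claim is immediate. Otherwise, let $\kappa>0$ be the minimum of $\Phi_i/(w_i-\lambda)$ over the sites with $w_i>\lambda$. Equations (9) and (10) give $\Phi_j\ge\kappa(w_j-\lambda)$ at every site, and averaging yields $\langle w\rangle\le\lambda$.

Finally, two applications of the arithmetic-geometric mean inequality give

$$\frac1N\sum_{i,j}B_{ij}\cos\theta_i\cos\theta_j\ge\eta^2e^{-2\langle\ln w\rangle}\ge\frac{\eta^2}{\lambda^2}.\tag{11}$$

Thus $e_1\cdot\mathcal He_1\le du(\lambda-\eta^2/\lambda^2)$, as required. ∎

The bound is attained whenever $\lambda=\lambda_2$ has an eigenvector $v$ with entries $\pm1$. For $\eta\le\lambda$, there is then a two-domain critical point

$$\theta=v\arccos(\eta/\lambda),\qquad\mathcal H=d\,u\,[\lambda-(\eta/\lambda)^2B].\tag{12}$$

Its only possible unstable direction is $e_1$, with eigenvalue $-a_*$. Consequently, for $\lambda_2>0$, a regular rotor network has no spurious local minimum when $\lambda_2^{3/2}<\eta<1$, and this threshold is optimal.

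## III. Exponential regime on regular graphs

This section states the decay laws for the nonlinear dynamics (2). The relevant measure of the noise strength, and the associated point of the schedule, are

$$\ell=\lim\frac{\ln(1/T)}{2\tau}\in[0,\infty],\qquad u_\ell=\max\{u\le1:G_2(u)\le\ell\}.\tag{13}$$

Before $u_\ell$, the nonuniform modes remain small.

### A. Arbitrary low temperatures

**Result 1.** *For every connected regular graph with $N\ge3$, all $m,\gamma>0$ and all $\ell$,*

$$0<G_1(u_\ell)-G_2(u_\ell)\le\Gamma\le\sum_kG_k.\tag{14}$$

The lower bound is proved in Apps. B and C, and the upper bound in App. E.

The function $G_1(u)-G_2(u)$ is nondecreasing. Passing to subsequences if the limit (13) does not exist, we always have $\Gamma\ge G_1(u_0)$, where $u_0=\min\{1,1/(1+\lambda_2)\}$. If $\lambda_2\le0$, the two bounds coincide and $\Gamma=G_1$.

### B. Weak noise

When $\ell>G_2$, the leading behavior of the whole distribution of final patterns can be found. This range includes $G_2<\ell<G_1$, where the linear approximation fails for typical runs.

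**Result 2.** *If $\ell>G_2$, then $\Gamma=G_1-G_2$. Suppose also that $\lambda_2>0$, and let $\varphi$ be a standard Gaussian vector in the eigenspace of $\lambda_2$. For every nonempty proper set $S$ of vertices, the probability that exactly the rotors in $S$ end with positive sine is*

$$\mathbb P(S)=\frac{\sigma_2}{\sigma_1}\left[\sqrt{\frac N{2\pi}}\;\mathbb E\Big(\min_{i\in S}\varphi_i-\max_{j\notin S}\varphi_j\Big)_++o(1)\right],\tag{15}$$

*where*

$$\frac{\sigma_2}{\sigma_1}\simeq\left[\frac{2(\gamma^2+4md)}{(1+\lambda_2)(\gamma^2+4md\lambda_2)}\right]^{1/4}e^{-(G_1-G_2)\tau}.\tag{16}$$

The proof is given in App. B. An energy estimate shows that defective runs stay near the paramagnet throughout the protocol. They are the runs in which the uniform mode happens to end no larger than the nonuniform ones.

### C. Slow annealing

When $1/T$ grows at most as a power of $\tau$, the nonuniform modes saturate as well. A defective run must then follow saddle points until a spurious minimum becomes available.

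**Result 3.** *Let $\lambda\in(0,1)$ with $\lambda\ge\lambda_2$, and suppose that $\lambda\ge1/2$ or $\gamma^2\ge4md$. If $\ln(1/T)=O(\ln\tau)$, then*

$$\Gamma\ge\Gamma_*(\lambda)=\int_{1/2}^{u_s}\Lambda(a_*(u))\,du,\qquad u_s=\frac1{1+\lambda^{3/2}}.\tag{17}$$

*Equality holds if, in addition, $\lambda=\lambda_2$ has an eigenvector with entries $\pm1$ and $T\gg\tau^{-2}\ln\tau$.*

The two statements are proved in Apps. D and E. For example, Eq. (17) is the exact rate in this temperature range for hypercubes of dimension $d\ge4$, which have $\lambda_2=1-2/d$.

For a small gap, setting $u=1/2+\Delta x/4$ gives $a_*\simeq\frac12d\Delta\min(x,3-2x)$. Hence

$$\Gamma_*\simeq\begin{cases}\dfrac{3d\Delta^2}{32\gamma},&md\Delta\ll\gamma^2,\\[2mm]\dfrac{\Delta^{3/2}}4\sqrt{\dfrac d{2m}},&md\Delta\gg\gamma^2.\end{cases}\tag{18}$$

One third of this rate comes from the nonlinear branch (12). The overdamped rate is quadratic in the spectral gap of the graph, in analogy with the Landau-Zener formula.

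## IV. Connectance dependence and the fully connected limit

In this section, the results are applied first to circulant graphs and then to all graphs of a given connectance.

### A. Circulant graphs

For range $r$ and $n=2r+1\le N-2$, the second eigenvalue is

$$\lambda_2=\frac1{2r}\left[\frac{\sin(\pi n/N)}{\sin(\pi/N)}-1\right]>0.\tag{19}$$

It tends to $\sin(\pi c)/(\pi c)$ for large $N$ at fixed $c$.

Its eigenspace consists of the two longest Fourier modes. To check this, note that the nontrivial eigenvalues of $A+1$ are $\sin(n\beta)/\sin\beta$, with $\beta=\pi k/N$ and $1\le k\le N/2$. Replacing $n$ by $N-n$ preserves their moduli, so we may take $2\le n\le N/2$. The modulus decreases strictly on $(0,\pi/n]$, is at most $n/2$ on $[\pi/n,\pi/2]$, and is at least $2n/\pi$ for $k=1$.

It follows that $\mathbb E(\varphi_i-\varphi_{i+l})^2=(8/N)\sin^2(\pi l/N)$. Summing Eq. (15) over the sets that separate two vertices $i,j$ replaces the expectation by $\mathbb E|\varphi_i-\varphi_j|$. The mean density $n_1$ of kinks around the ring and the mean fraction $n_2$ of antialigned edges are therefore, for weak noise,

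$$n_1\simeq\frac{2\sqrt2}\pi\,\frac{\sigma_2}{\sigma_1}\sin\frac\pi N,\qquad n_2\simeq\frac{2\sqrt2}{\pi r}\,\frac{\sigma_2}{\sigma_1}\sum_{l=1}^r\sin\frac{\pi l}N.\tag{20}$$

Their common decay rate has the limits

$$\Gamma\simeq\begin{cases}\dfrac r\gamma\,\dfrac{(1-\lambda_2)(1+2\lambda_2)}{2(1+\lambda_2)},&\text{overdamped},\\[3mm]\dfrac13\sqrt{\dfrac{2r}m}\left(1-\dfrac{2\lambda_2^{3/2}}{1+\lambda_2}\right),&\text{underdamped}.\end{cases}\tag{21}$$

For the complete graph, Result 1 gives $\Gamma=G_1$ whenever $T\tau\to0$. Its two limits are $d/(4\gamma)$ and $\frac13\sqrt{d/m}$.

These expressions contain no fitted parameters. At fixed connectance the rate scales as $r$ or $r^{1/2}$, so the power $r^{1/3}$ fitted in Ref. [5] is not the weak-noise asymptotic law. Inertia dominates once $mr\gg\gamma^2$, which may explain the power $r^{1/2}$ fitted there in the overdamped case.

For slow annealing with $1\ll r\ll N$, one has $\Delta\simeq2\pi^2r^2/(3N^2)$. Result 3 then gives

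$$\Gamma\ge\Gamma_*\simeq\begin{cases}\dfrac{\pi^4}{12\gamma}\,\dfrac{r^5}{N^4},&\text{overdamped},\\[3mm]\dfrac{\pi^3}{3\sqrt{6m}}\,\dfrac{r^{7/2}}{N^3},&\text{underdamped}.\end{cases}\tag{22}$$

The adiabatic scales $N^4r^{-5}$ and $N^3r^{-7/2}$, estimated in Ref. [5] from the KZ ansatz, thus become rigorous upper bounds on the decay time, with explicit constants.

### B. Critical connectance: general case

The complement of a $d$-regular graph is $(N-1-d)$-regular, which implies $d\lambda_2\le N-2-d$. Hence $u_0\ge c$. Since $\Lambda$ is concave on $[0,\infty)$ and vanishes at zero, Result 1 yields

$$\Gamma\ge G_1(c)\ge(2c-1)^2\,G_1\qquad(c>1/2).\tag{23}$$

This holds for every regular graph, every damping and every $T=o(1/\tau)$.

No such bound exists for $0<c\le1/2$. Join two copies of a circulant graph by linking corresponding vertices, and let $N\to\infty$ with connectance tending to $c$. The adjacency eigenvalues are those of one copy shifted by $\pm1$, so eventually $\lambda_2=1-2/d$, with a $\pm1$ eigenvector. Result 2 gives $\Gamma\le1/\gamma$, and the equality case of Result 3 gives $\Gamma=O(1/d)$. In both regimes $\Gamma/G_1\to0$. The critical connectance for a guarantee valid on all regular graphs is therefore exactly $1/2$.

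Above the threshold, a worst graph can be identified. Let $N$ be even and $N/2\le d\le N-3$. Two cliques of size $N/2$, joined by a regular bipartite graph, have a $\pm1$ eigenvector with $d\lambda_2=N-2-d$. Under the hypotheses of the equality case of Result 3, the smallest rate among all $d$-regular graphs on $N$ vertices is thus $\Gamma_*\big((N-2-d)/d\big)$. For $1/N\ll2c-1\ll1$, it behaves as

$$\Gamma_{\min}\simeq\begin{cases}\dfrac{3d}{8\gamma}(2c-1)^2,&\text{overdamped},\\[2mm]\dfrac12\sqrt{\dfrac dm}\,(2c-1)^{3/2},&\text{underdamped}.\end{cases}\tag{24}$$

## V. Beyond the mean: fluctuations of the defect number

This section considers the cumulants $\kappa_q$ of the number of kinks or of antialigned edges. Either number is a bounded integer that is positive precisely on defective runs, up to events of probability zero. Its moments lie between $p_{\rm def}$ and $C_q\,p_{\rm def}$, whereas products of moments are $O(p_{\rm def}^2)$. All cumulants therefore decay at the same rate as $p_{\rm def}$. In particular, the relations $\kappa_2\sim\kappa_1^2$ and $\kappa_3\sim\kappa_1^3$, inferred numerically for these counts in Ref. [5], cannot persist asymptotically.

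For the circulant graphs of Eq. (19), $\varphi$ is a sinusoid with one period. The leading term of Eq. (15) is then nonzero only when $S$ is an arc. For weak noise, a defective run contains exactly two kinks with probability tending to one, and the kink number obeys

$$\kappa_q/\kappa_1\to2^{q-1}.\tag{25}$$

These ratios are independent of the size, range, mass and damping.

## VI. Conclusions

We have proved that low-temperature SVL annealing suppresses defects exponentially on every connected regular graph. For weak noise, the rate, prefactor and counting statistics follow from the two leading eigenspaces. For slow annealing, a sharp landscape bound gives the best rate that can be guaranteed from the spectral gap, under the conditions of Result 3. Connectance alone guarantees a fixed fraction of the rate $G_1$ exactly when it exceeds $1/2$.

The results are asymptotic at fixed graph, and large-$N$ expressions are taken afterward. They do not address the KZ power-law window or the small-angle contribution to the excess energy, and we have not compared them with simulation data. For noncomplete circulant graphs with $\ell\le G_2$, only bounds are obtained. Finding the exact rate there is an open problem, for which the two-kink saddles are the natural starting point.

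## Appendix A: Pathwise estimates

This appendix collects the estimates used in the remaining proofs.

**Energy.** Let $K=\min\{\tau^2,\sqrt{\tau/T}\}$ and $\omega=\sqrt{TK}$, so that $K\gg\tau$ and $\omega\to0$. We call an event *negligible* if its probability decays faster than every exponential in $\tau$. By Gaussian tail bounds, outside a negligible event,

$$\sqrt T\,|W(t)-W(s)|\le\omega\quad\text{for }|t-s|\le1.\tag{A1}$$

The inequalities $A\ge-d$ and $1-\cos\theta\ge\frac12\sin^2\theta$ imply $\partial_uH\le0$. For $E=\frac m2|\dot\theta|^2+H$, Itô's formula then gives

$$E(t)\le-\gamma\int_0^t|\dot\theta|^2+\frac{N\gamma Tt}m+\mathcal M_t,\qquad\mathcal M_t=\sqrt{2\gamma T}\int_0^t\dot\theta\cdot dW.$$

The process $\exp[(\mathcal M_t-\frac\gamma2\int_0^t|\dot\theta|^2)/2T]$ is a positive supermartingale. It ever exceeds $e^K$ with probability at most $e^{-K}$. Outside this event, for large $\tau$,

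$$E(t)+\frac\gamma2\int_0^t|\dot\theta|^2\le3\omega^2\qquad(t\le\tau).\tag{A2}$$

Let $\Omega$ be the event on which Eqs. (A1) and (A2) hold. Since $H$ is bounded, $\int_0^\tau|\dot\theta|^2\le C$ on $\Omega$.

**Scalar oscillator.** Let $a(t)$ be bounded with $\int\dot a^2\le C$, and let $g(t,s)$ be the Green function of $m\partial_t^2+\gamma\partial_t-a$. For every $\epsilon>0$,

$$|g|+|\partial_tg|\le C_\epsilon\exp\int_s^t[\Lambda(a)+\epsilon].\tag{A3}$$

To see this, take a homogeneous solution $y$ and define

$$L=\Lambda(a)+\epsilon/2,\quad q=mL^2+\gamma L-a,\quad v=\dot y-Ly,\quad R=mv^2+qy^2.$$

Then $q\ge\gamma\epsilon/2$, and differentiation gives

$$\dot R=2LR-2(\gamma+2mL)v^2-2m\dot Lvy+\dot qy^2\le(2L+C|\dot a|)R.\tag{A4}$$

Equation (A3) follows from $C\int_s^t|\dot a|\le\epsilon(t-s)+C'$. If $a$ is negative and bounded away from zero, one can instead take for $L$ a small negative constant, so that $g$ decays exponentially.

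Now add a force $f$ and the noise, starting from rest. The solution of $m\ddot Z+\gamma\dot Z+Z=\sqrt{2\gamma T}\dot W$ obeys $|Z|\le C\omega$, by Eq. (A1) and integration by parts. Subtracting it gives

$$|y(t)|\le C\omega+\int_0^t|g(t,s)|\,\big(|f(s)|+C\omega\big)\,ds.\tag{A5}$$

This estimate is pathwise, so $a$ may depend on the noise.

**Variances.** We have $\sigma_k^2=2\gamma T\int_0^\tau g_k(\tau,s)^2ds$. For $\lambda_k\le0$, the last unit of time and Eq. (A3) give $T/C\le\sigma_k^2\le Te^{o(\tau)}$.

For $\lambda_k>0$, let $t_k=\tau/(1+\lambda_k)$ and $D=\sqrt{\gamma^2+4ma_k}$. For small $\epsilon$, $D$ is bounded away from zero on $[t_k-\epsilon\tau,\tau]$. There, the Liouville-Green theorem [15] provides the solutions $D^{-1/2}\exp[\int(-\gamma\pm D)/2m]\,[1+O(1/\tau)]$, with corresponding estimates for their derivatives. Hence, for $|s-t_k|\le\epsilon\tau$,

$$g_k(\tau,s)\simeq[D(\tau)D(s)]^{-1/2}\exp\int_s^\tau\frac{D-\gamma}{2m}.$$

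Near $t_k$, the exponent is $\tau G_k-d(1+\lambda_k)(s-t_k)^2/(2\gamma\tau)$ to second order. Later values of $s$ contribute exponentially less by Eq. (A3). So do earlier ones, using Eq. (A3) up to $t_k-\epsilon\tau$ and the solutions above afterward. Laplace's method gives Eq. (6).

**Nonuniform modes.** Write $\theta=x\mathbf1+y$ with $y\perp\mathbf1$. Since $\nabla H(x\mathbf1,u)$ is parallel to $\mathbf1$, each $y_k$ obeys the scalar equation with a force $O(|y|^2)$ and coefficient

$$\alpha_k=d[u\lambda_k\cos^2x-u\sin^2x-(1-u)\cos x].$$

On $\Omega$, we have $\int\dot\alpha_k^2\le C$. Also, $\operatorname{tr}B=0$ implies $\lambda_2\ge-1/2$, so

$$\alpha_k-a_2\le d[(1-u)(1-\cos x)-u(1+\lambda_2)\sin^2x]\le\frac{H(x\mathbf1,u)}N\le C(\omega^2+|y|^2).\tag{A6}$$

Suppose that $\sqrt Te^{\tau G_2(u')}\le e^{-\delta\tau}$ for some $u'\le1$ and $\delta>0$. As long as $|y|\le e^{-\delta\tau/2}$, Eqs. (A3), (A5) and (A6) show that $\bar y=\sup_t|y|e^{-\tau G_2(t/\tau)}$ satisfies $\bar y\le e^{o(\tau)}(\sqrt T+e^{-\delta\tau/2}\bar y)$. The threshold is therefore not reached before $u'\tau$, and

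$$|y(t)|\le\sqrt T\,e^{\tau G_2(t/\tau)+o(\tau)}\qquad(t\le u'\tau).\tag{A7}$$

If instead $a_2(u')<0$, the Green functions decay. The same argument with threshold $\sqrt\omega$ gives $|y|\le C\omega$ up to time $u'\tau$.

**Slow motion.** Suppose that $\int_{t_0}^{t_0+1}|\dot\theta|^2=o(1)$. Integrating Eq. (2) on this interval gives, on $\Omega$,

$$m\dot\theta(t)=m\dot\theta(t_0)-(t-t_0)\nabla H(\theta(t_0),t_0/\tau)+o(1).$$

Both coefficients on the right must be $o(1)$. By compactness, the state at $t_0$ is within $o(1)$ of a critical point at rest, at a parameter within $o(1)$ of $t_0/\tau$.

**Trapping.** For $u\ge1/2+\epsilon$, the ground-state Hessian $du(1-\eta^2B)$ is uniformly positive. In a fixed time, the noiseless flow at frozen $u$ maps a small phase-space ball around a ground state into the ball of half the radius, keeping all sines away from zero. On $\Omega$, the true flow differs from it by $o(1)$ over that time. By iteration, a run that enters this ball is not defective.

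## Appendix B: Defect probability for weak noise

This appendix proves Result 2, and with it the lower bound in Eq. (14) for $\ell>G_2$. Choose $\delta>0$ with $\sqrt Te^{\tau G_2}\le e^{-\delta\tau}$.

**Defective runs stay small.** In a defective run, all final sines are bounded in modulus by $2|y(\tau)|$. Hence $E(\tau)\ge-C|y(\tau)|^2$. On $\Omega$, Eqs. (A2) and (A7) give

$$\sup_t|\theta(t)|\le\Big(\tau\int_0^\tau|\dot\theta|^2\Big)^{1/2}\le e^{-\delta\tau+o(\tau)}.\tag{B1}$$

**Truncation.** Let $H_2$ be the quadratic part of $H$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to one on $[0,1]$ and zero beyond $2$. Define

$$\tilde H=H_2+\chi(e^{\delta\tau/2}|\theta|)\,(H-H_2),$$

and let $\tilde\theta$ solve Eq. (2) with $\tilde H$ and the same noise.

The force $F=-\nabla(\tilde H-H_2)$ vanishes at zero and has global Lipschitz constant $Ce^{-\delta\tau}$. It is parallel to $\mathbf1$ on uniform configurations, so its nonuniform part is bounded by $Ce^{-\delta\tau}|\tilde y|$. Equation (A5) then gives Eq. (A7) for $\tilde y$, as well as

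$$\tilde y(\tau)=Y+o(\sigma_2).\tag{B2}$$

Here $Y$ is the final nonuniform part of the linear solution. These bounds require Eq. (A1) only for the nonuniform noise.

Since $\partial_u\tilde H\le0$, Eq. (A2) also holds for $\tilde\theta$ outside a negligible event. So does Eq. (B1), whenever the components of $\tilde\theta(\tau)$ differ in sign. If either system is defective, it therefore stays where $\tilde H=H$, and the two trajectories coincide. It suffices to compute the sign pattern of $\tilde\theta(\tau)$.

**Conditioning.** Decompose $W=W^\perp+\zeta\,h\,e_1$, where $\dot h$ is $g_1(\tau,\cdot)$ normalized in $L^2$. The standard normal variable $\zeta$ is independent of $W^\perp$, and $Y$ is determined by $W^\perp$. Outside a negligible event, $W^\perp$ satisfies Eq. (A1) with $2\omega$. Fix such a realization. The final uniform amplitude is

$$X(\zeta)=\sigma_1\zeta+\int_0^\tau g_1(\tau,s)\,e_1\cdot F\,ds.$$

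By Eq. (A5), both $|\tilde\theta(s)|$ at $\zeta=0$ and $|\partial_\zeta\tilde\theta(s)|$ at every $\zeta$ are at most $\sqrt Te^{\tau G_1(s/\tau)+o(\tau)}$. Thus $X(0)=o(\sigma_1)$ and $X'(\zeta)=\sigma_1[1+o(1)]$ uniformly. For $|X|=o(\sigma_1)$, the conditional density of $X$ is therefore $[1+o(1)]/(\sqrt{2\pi}\sigma_1)$.

The pattern $S$ occurs when

$$-\min_S\tilde y<X/\sqrt N<-\max_{S^c}\tilde y.$$

By Eq. (B2), we may replace $\tilde y$ by $Y$ in the endpoints, with an error $o(\sigma_2)$ that is uniform in $\zeta$. The endpoints are $o(\sigma_1)$ because $G_2<G_1$. Averaging over $W^\perp$ gives

$$\mathbb P(S)=\frac{\sqrt{N/2\pi}}{\sigma_1}\Big\{[1+o(1)]\,\mathbb E\big(\min_SY-\max_{S^c}Y\big)_++o(\sigma_2)\Big\}.\tag{B3}$$

The expectations sum over $S$ to $\mathbb E(\max Y-\min Y)$, which is comparable to $\max_{k\ge2}\sigma_k$. This proves $\Gamma=G_1-G_2$. For $\lambda_2>0$, the modes with $\lambda_k<\lambda_2$ have $\sigma_k=o(\sigma_2)$, and Eqs. (15) and (16) follow.

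## Appendix C: Intermediate noise

This appendix proves the lower bound in Eq. (14) for $\ell\le G_2$, where $G_2(u_\ell)=\ell$. Fix $1/2<u''<u'<u_\ell$. On $\Omega$, we have $|y|=o(1)$ up to time $u'\tau$. This follows from Eq. (A7) if $\ell>0$, and from $a_2(u')<0$ if $\ell=0$.

The total dissipation is bounded, so some unit interval in $[u'\tau-\sqrt\tau,u'\tau]$ has slow motion. At its start, the state is close to a uniform critical point. Equation (A2) excludes $x=\pi$, and trapping excludes the ground states in a defective run. The state is thus near the origin, and Eq. (A2) shows that all the earlier dissipation is $o(1)$. The same reasoning now applies at every time in $[u''\tau,u'\tau-\sqrt\tau]$, giving $|\theta|+|\dot\theta|=o(1)$ there, with angles taken modulo $2\pi$.

To bound the probability of this confinement, put $t_0=u''\tau$ and $\zeta=e_1\cdot[W(t_0+1)-W(t_0)]$. Condition on the part of the noise independent of $\zeta$. If two values $\zeta,\zeta'$ both give confined paths, define

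$$z=\frac{\theta-\theta'}{\sqrt{2\gamma T}\,(\zeta-\zeta')}.\tag{C1}$$

It starts from rest at $t_0$ and solves

$$m\ddot z_k+\gamma\dot z_k=a_kz_k+o(|z|)+\delta_{k1}1_{[t_0,t_0+1]}.$$

Let $\Lambda_1=\Lambda(a_1)$, and choose $\epsilon>0$ with $2\epsilon\le\Lambda_1-\Lambda(a_2)$ on $[u'',1]$. Set

$$\xi=m\dot z_1+(\gamma+m\Lambda_1)z_1,\qquad\nu^2=m(\dot z_1-\Lambda_1z_1)^2+\sum_{k\ge2}R_k,$$

where $R_k$ is the form of Eq. (A4) for $z_k$, with $L=\Lambda_1-\epsilon$. For $t\ge t_0+1$,

$$\dot\xi=\Lambda_1\xi+o(|\xi|+\nu),\qquad\dot\nu\le(\Lambda_1-\epsilon)\nu+o(|\xi|+\nu).$$

At $t_0+1$, we have $\xi\ge1/2$ and $\nu\le C\xi$. These differential relations preserve the cone $\nu\le C\xi$, so $\xi\ge\exp[\int\Lambda_1-o(\tau)]$. Since both paths are confined,

$$|\zeta-\zeta'|\le T^{-1/2}e^{-\tau[G_1(u')-G_1(u'')]+o(\tau)}.$$

The density of $\zeta$ is less than one, so the same expression bounds the probability of confinement. Letting $u''\to1/2$ and $u'\to u_\ell$ gives $\Gamma\ge G_1(u_\ell)-\ell$.

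## Appendix D: Probability of following saddle points

This appendix proves the inequality (17).

**Sign of the cosines.** If $\lambda\ge1/2$, the landscape bound covers all excited critical points. If instead $\gamma^2\ge4md$, we show that $|\theta_i|\le\pi/2$ on $\Omega$ for $u\le u_s$.

Put $\psi_i=\theta_i+2m\dot\theta_i/\gamma$. Then $\dot\theta_i=\gamma(\psi_i-\theta_i)/2m$, so $|\theta_i|\le\pi/2$ as long as $|\psi_i|\le\pi/2$. In this region, $-\partial_iH\le d[\pi/2-\theta_i-(1-u)]$. The drift of $\psi_i$ therefore satisfies

$$\frac\gamma{2m}(\theta_i-\psi_i)-\frac2\gamma\partial_iH\le\frac\gamma{2m}\Big(\frac\pi2-\psi_i\Big)-\frac{2d}\gamma(1-u_s).$$

It is uniformly negative in a layer of fixed width below $\pi/2$, and noise obeying Eq. (A1) cannot carry $\psi_i$ across that layer. The boundary $-\pi/2$ is symmetric.

**Quiet blocks.** Divide $[(1/2+\epsilon)\tau,(u_s-\epsilon)\tau]$ into blocks of length $t_b=\tau^{1/5}$, starting at times $t_j$. Call a block *quiet* if $\int|\dot\theta|^2\le\tau^{-7/10}$ on it. The displacement within a quiet block is at most $\tau^{-1/4}$. On $\Omega$, the other blocks have total duration at most $C\tau^{9/10}$.

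Let $\mathcal E_j$ be the event that block $j$ is quiet and that the lowest Hessian eigenvalue at its start, denoted $-a$, satisfies $a\ge(1-\epsilon)a_*(t_j/\tau)$. Slow motion, trapping and the landscape bound show that $\mathcal E_j$ holds for every quiet block of a defective run in $\Omega$.

**One block.** Condition on the past up to $t_j$, and suppose that $a$ satisfies this inequality. Let $e$ be the corresponding unit eigenvector and $\zeta=e\cdot[W(t_j+1)-W(t_j)]$. Condition also on the remaining noise. If two values of $\zeta$ make the block quiet, the normalized difference (C1) obeys

$$m\ddot z+\gamma\dot z+[\mathcal H+O(\tau^{-1/4})]z=e\,1_{[t_j,t_j+1]},$$

where $\mathcal H$ is the Hessian at $t_j$.

The Green function for constant $\mathcal H$ has norm at most $Ce^{\Lambda(a)t}$, and the unperturbed solution ends with norm at least $e^{\Lambda(a)t_b}/C$. Since $t_b\tau^{-1/4}\to0$, Grönwall's inequality shows that the perturbation contributes only $o(e^{\Lambda(a)t_b})$. Thus $|\zeta-\zeta'|\le CT^{-1/2}e^{-\Lambda(a)t_b}$, and

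$$\mathbb P(\mathcal E_j\mid\text{past})\le CT^{-1/2}\exp\big[-t_b\,\Lambda\big((1-\epsilon)a_*(t_j/\tau)\big)\big].\tag{D1}$$

Multiply these bounds over the quiet blocks, and sum over the at most $2^{\tau^{4/5}}$ choices of the other blocks. Because $\ln(1/T)=O(\ln\tau)$, the prefactors and the omitted blocks contribute $e^{o(\tau)}$. The exponent is a Riemann sum, and $\epsilon\to0$ gives Eq. (17).

## Appendix E: Lower bounds on the defect probability

This appendix completes Results 1 and 3 using the standard relative-entropy method [16]. Let $\mathbb Q$ be the path law obtained by adding a force $U$ to Eq. (2). Girsanov's theorem and the entropy inequality give, for any event $\mathcal E$,

$$\ln\mathbb P(\mathcal E)\ge-\frac{\mathcal D+\ln2}{\mathbb Q(\mathcal E)},\qquad\mathcal D=\frac1{4\gamma T}\,\mathbb E_{\mathbb Q}\int_0^\tau|U|^2dt.\tag{E1}$$

**Reference path.** For Result 1, take $\bar\theta=0$. For Result 3, follow the origin until $t_2=\tau/(1+\lambda_2)$ and then the branch (12), switched on smoothly between $t_2+1$ and $t_2+2$.

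That branch equals $\sqrt{(t-t_2)/\tau}$ times a smooth function of $u$. The residual $U_0=m\ddot{\bar\theta}+\gamma\dot{\bar\theta}+\nabla H(\bar\theta)$ thus vanishes before $t_2$, and afterward $|U_0|^2\le C/[\tau(1+t-t_2)]$. Its cost in $\mathcal D$ is $O[\ln\tau/(T\tau)]=o(\tau)$.

In both cases, the Hessian along the branch is diagonal in the basis $e_k$. Denote its eigenvalues by $-b_k(u)$.

**Stabilization.** Choose $U$ so that $z=\theta-\bar\theta$ obeys

$$m\ddot z_k+[\gamma+2m\Lambda(b_k)]\dot z_k+(|b_k|+\epsilon)z_k=\sqrt{2\gamma T}\dot W_k.$$

This requires

$$U_k=U_{0,k}-(b_k+|b_k|+\epsilon)z_k-2m\Lambda(b_k)\dot z_k+O(|z|^2+\tau^{-1/2}|z|).$$

The $z_k$ are uniformly stable Gaussian oscillators with slowly varying coefficients. After an initial transient, their second moments equal the frozen values up to $o(T)$:

$$\mathbb Ez_k^2=\frac{T_k}{|b_k|+\epsilon},\qquad\mathbb E\dot z_k^2=\frac{T_k}m,\qquad\mathbb Ez_k\dot z_k=0,\qquad T_k=\frac{\gamma T}{\gamma+2m\Lambda(b_k)}.$$

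For $b_k\le0$, the mean square of the linear feedback is at most $\epsilon T$. For $b_k>0$, it is at most

$$T_k[4b_k+\epsilon+4m\Lambda(b_k)^2]\le4\gamma T\Lambda(b_k)+\epsilon T,$$

where we used $b_k=m\Lambda^2+\gamma\Lambda$. The remainder costs $o(\tau)$, and so do the cross terms by the Cauchy-Schwarz inequality. Therefore

$$\frac{\mathcal D}\tau\le\sum_k\int_0^1\Lambda(b_k)\,du+\frac{N\epsilon}{4\gamma}+o(1).\tag{E2}$$

For Result 3, the sum equals $\Gamma_*$ by Eq. (12). Under $\mathbb Q$, the final state tends in probability to $\pi v/2$, which is defective. Equation (E1), followed by $\epsilon\to0$, gives $\Gamma\le\Gamma_*$.

For Result 1, the sum equals $\sum_kG_k$. Apply Eq. (E1) to the event $|\theta|+|\dot\theta|\le\rho\sqrt T$ at time $\tau-1$, whose $\mathbb Q$-probability is at least $1-C_\epsilon/\rho^2$. Starting from such a state under the true dynamics, $\theta(\tau)/\sqrt T$ is asymptotically a nondegenerate Gaussian with bounded mean. A defect therefore occurs with probability bounded away from zero. Letting $\rho\to\infty$ and then $\epsilon\to0$ gives $\Gamma\le\sum_kG_k$.
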